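\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\Sc}{\mathbb S}
\newcommand{\hh}{\mathsf h}
\newcommand{\vv}{\mathsf v}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\DD}{\mathbf D}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Dist}{\operatorname{Dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
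\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Corners of Young diagrams and powers of Koszul--Ringel duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05, 20G10, 14M15, 55P20}
\keywords{Weyl functors, extension groups, Koszul duality, Ringel duality, Carter--Payne pairs, Eilenberg--MacLane spaces}

\begin{abstract}
We study extensions between two Weyl functors whose Young diagrams have a part of their rim in common. Suppose that the straight pieces of the common part are at least as long as the number of boxes carried across it. We prove that, over any commutative ring, the $\Ext$ groups are unchanged when its corners are moved, and that each corner acts as one application of Koszul--Ringel duality. The case of one corner extends the hook invariance theorem of Raicu and VandeBogert to arbitrary shapes. We then determine all $\Ext$ groups, in every characteristic, when a straight strip of boxes is moved across $s\geq 2$ corners. This covers Carter--Payne pairs of arbitrarily large rank. The answer is given by the cohomology of the Eilenberg--MacLane spaces $K(\Z,s+2)$ and $K(\Z,s-1)$.
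\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The problem of computing the groups $\Ext^j(\W_\mu,\W_\la)$ between Weyl functors, or equivalently between Weyl modules for the general linear group, goes back to Akin and Buchsbaum \cite{AB}. Answers that hold in all degrees and all characteristics are rare. Kulkarni \cite{Ku} settled the case when $\mu$ is obtained from $\la$ by moving one box, and Parker \cite{Pa} settled partitions with two rows. Raicu and VandeBogert \cite{RV2} recently settled hooks, after finding that their $\Ext$ groups are unchanged when both hooks slide around the corner. In the same paper they related $\Ext$ groups and stable sheaf cohomology to Koszul--Ringel duality. We show that these three computations are instances of one principle, which applies to partitions of any shape and involves all the powers of that duality. More precisely,
\begin{itemize}
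\item we prove an invariance theorem for $\Ext$ groups under moving the corners of a common piece of rim;
\item we show that such corners can be removed altogether, each at the price of one application of Koszul--Ringel duality;
\item we compute all $\Ext$ groups when a row or column of boxes is carried across any number $s\geq 2$ of such corners, and find homomorphisms outside the Carter--Payne range;
\item we deduce explicit formulas for the stable cohomology of a family of line bundles on flag varieties.
\end{itemize}

\medskip
\noindent{\bf Invariance of Ext groups along a common rim.} We record the rim of a Young diagram, from southwest to northeast, as a word in the letters $\hh$ (horizontal step) and $\vv$ (vertical step). Thus every word $x$ defines a partition, with one part for each $\vv$, equal to the number of letters $\hh$ to its left. We write $|x|$ for the size of this partition, $\ell(x)$ for the length of the word, and $h(x)$ for the number of letters $\hh$ in it.

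Let $\la,\mu$ be partitions of the same size. A \defi{bridge} with $s\geq 1$ corners is a presentation
\begin{equation}\label{eq:bridge}
\la=x_\la\,w\,y_\la,\qquad \mu=x_\mu\,w\,y_\mu,\qquad w=z_0^{\ell_0}z_1^{\ell_1}\cdots z_s^{\ell_s},
\end{equation}
where $x_\mu$ is a rearrangement of $x_\la$, $y_\mu$ is a rearrangement of $y_\la$, the letters $z_i\in\{\hh,\vv\}$ alternate, and $\ell_i\geq 0$. The number of boxes carried across the bridge is
\[\Delta=|y_\la|-|y_\mu|=|x_\mu|-|x_\la|,\]
and we always assume that $\Delta\geq 1$. We call the bridge \defi{thick} if the following conditions hold:
\begin{itemize}
\item $\ell_i\geq\Delta$ for $0<i<s$;
\item $x_\la z_0^{\ell_0}$ ends with $\hh^\Delta$ if $z_0=\hh$, and $x_\mu z_0^{\ell_0}$ ends with $\vv^\Delta$ if $z_0=\vv$;
\item $z_s^{\ell_s}y_\la$ begins with $\hh^\Delta$ if $z_s=\hh$, and $z_s^{\ell_s}y_\mu$ begins with $\vv^\Delta$ if $z_s=\vv$.
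\end{itemize}
In particular a bridge with all $\ell_i\geq\Delta$ is thick, whatever the words at its two ends.

\begin{theorem}\label{thm:invariance}
Fix the words $x_\la,x_\mu,y_\la,y_\mu$ and the letters $z_0,\dots,z_s$. If the bridge \eqref{eq:bridge} is thick, then over any commutative ring the groups $\Ext^j(\W_\mu,\W_\la)$ depend on $\ell_0,\dots,\ell_s$ only through their sum.
\end{theorem}

The simplest bridges are those with a single row or column of boxes at an end. We say that the bridge has a \defi{strip at the top} if
\begin{equation}\label{eq:top}
(y_\la,y_\mu)=(\hh^\Delta\vv,\ \vv\hh^\Delta)\text{ and }z_s=\hh,\qquad\text{or}\qquad (y_\la,y_\mu)=(\hh\vv^\Delta,\ \vv^\Delta\hh)\text{ and }z_s=\vv,
\end{equation}
and a \defi{strip at the bottom} if
\[
(x_\la,x_\mu)=(\vv\hh^\Delta,\ \hh^\Delta\vv)\text{ and }z_0=\hh,\qquad\text{or}\qquad (x_\la,x_\mu)=(\vv^\Delta\hh,\ \hh\vv^\Delta)\text{ and }z_0=\vv.
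\]
At such an end the thickness condition is automatic. With strips at both ends and $w=\vv^b\hh^{a-1}$ we get the hooks $\la=(a+\Delta,1^b)$ and $\mu=(a,1^{b+\Delta})$, and Theorem~\ref{thm:invariance} becomes the invariance statement of \cite[Theorem~1.5]{RV2}. For $s=2$ and $\Delta=2$, the theorem says for instance that the following pairs have the same $\Ext$ groups:
\[
\begin{array}{c|c|c|c|c}
w&\hh\vv^2\hh&\hh^2\vv^2&\vv^3\hh&\vv^4\\ \hline
\la&(6,3,3)&(6,4,4)&(5,2,2,2)&(4,2,2,2,2)\\
\mu&(4,3,3,2)&(4,4,4,2)&(3,2,2,2,2)&(2,2,2,2,2,2)
\end{array}
\]

\medskip
\noindent{\bf Corners and Koszul--Ringel duality.} The positions of the corners are therefore irrelevant, but their number is not. Let $\Xi$ denote the Koszul--Ringel duality of \cite{Ch,Kr,To1}. It is an autoequivalence of the derived category of strict polynomial functors, and it takes $\W_\nu$ to the Schur functor $\Sc_{\nu'}$.

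For free $\Z$-modules $V_1,V_2$, an integer $d$, and complexes of polynomial functors $F_1,F_2$, consider the following complex of representations of $\GL(V_1)\times\GL(V_2)$:
\[[F_1,F_2]_d=(\det V_1)^{\oo d}\oo F_1(V_1^\vee)\oo F_2(V_2).\]
Given two such complexes $A,B$, we write $\mc E(B,A)$ for the complex of extensions between the parabolic Verma modules for $\GL(V_1\oplus V_2)$ that they generate (see \eqref{eq:defE}). For Weyl functors and large $d$, it computes the $\Ext$ groups of a pair of partitions whose common piece of rim is straight. By the symmetry \eqref{eq:bar} below, there is no loss in assuming that a bridge has $z_0=\hh$.

\begin{theorem}\label{thm:corners}
Consider a thick bridge \eqref{eq:bridge} with $z_0=\hh$. Let $\beta_\la,\beta_\mu$ be the partitions defined by $x_\la,x_\mu$, let $\ell=\ell(w)+h(x_\la)$, and let $V_2$ have rank at least $|\beta_\mu|$. The following hold over $\Z$, and hence after derived base change to any commutative ring.
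\begin{enumerate}
\item Suppose that $s=2k$. Let $\alpha_\la,\alpha_\mu$ be the partitions defined by the reverses of $y_\la,y_\mu$, and let $V_1$ have rank at least $|\alpha_\mu|$. With $d=(-1)^k(\ell+h(y_\la))$ we have
\[\RHom(\W_\mu,\W_\la)\simeq\mc E\left([\Xi^k\W_{\alpha_\mu},\Xi^k\W_{\beta_\mu}]_d,\ [\Xi^k\W_{\alpha_\la},\Xi^k\W_{\beta_\la}]_d\right).\]
\item Suppose that there is a strip at the top, and let $V_1$ have rank one. With $d=\ell+\Delta$ for $s$ even and $d=-\ell-1$ for $s$ odd, we have
\[\RHom(\W_\mu,\W_\la)\simeq\mc E\left([\W_{(\Delta)},\Xi^s\W_{\beta_\mu}]_d,\ [\W_{(0)},\Xi^s\W_{\beta_\la}]_d\right).\]
\end{enumerate}
\end{theorem}

\medskip
\noindent{\bf Explicit formulas and Eilenberg--MacLane spaces.} Now let $\kk$ be a field of characteristic $p>0$. By a theorem of Touz\'e \cite{To1}, the powers of $\Xi$ compute derived functors in the sense of Dold and Puppe, so Theorem~\ref{thm:corners} brings Cartan's calculations \cite{Ca} into play. We define multisets $\mathsf E_n,\mathsf P_n$ of pairs (degree, weight) by $\mathsf E_1=\{(1,1)\}$, $\mathsf P_1=\emptyset$, and
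\[
\begin{aligned}
\mathsf E_{n+1}&=\{(p^ri+1,\ p^rm):(i,m)\in\mathsf P_n,\ r\geq 0\},\\
\mathsf P_{n+1}&=\{(p^ri+2,\ p^rm):(i,m)\in\mathsf P_n,\ r\geq 1\}\sqcup\{(i+1,\ m):(i,m)\in\mathsf E_n\}.
\end{aligned}
\]
We then set
\begin{equation}\label{eq:K}
\mc K_n(t,u)=\frac{\prod_{(i,m)\in\mathsf E_n}(1+t^{nm-i}u^m)}{\prod_{(i,m)\in\mathsf P_n}(1-t^{nm-i}u^m)},\qquad \mc P_s(t,u)=\mc K_{s+2}(t,u)\cdot\mc K_{s-1}(t,tu).
\end{equation}
The coefficient of $t^ju^m$ in $\mc K_n$ is the dimension of the weight $m$ part of $H^{nm-j}(K(\Z,n);\kk)$.

\begin{theorem}\label{thm:explicit}
Consider a thick bridge with $s\geq 2$ corners and a strip at each end. Let $\delta=\ell(w)+\Delta+1$, which is the difference between the average contents of the two strips. Over $\kk$, the dimension of $\Ext^j(\W_\mu,\W_\la)$ is the coefficient of $t^ju^\Delta$ in the following series.
\[
\renewcommand{\arraystretch}{2.2}
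\begin{array}{c|c|c}
&p\mid\delta&p\nmid\delta\\ \hline
p\nmid\Delta&\mc P_s&0\\ \hline
p\mid\Delta,\ s\text{ even}&\mc P_s&\mc P_s\cdot\dfrac{1-u^p}{1+tu^p}\\ \hline
p\mid\Delta,\ s\text{ odd}&\mc P_s\cdot\dfrac{1-t^{p-2}u^p}{1+t^{p-1}u^p}&\mc P_s
\end{array}
\]
\end{theorem}

With no corners or one corner, the corresponding pairs reduce to two-row partitions or hooks, and the answer is \cite[Theorem~1.6]{RV2}. That answer involves the higher $p$-adic digits of $\delta$. From two corners on, it only matters whether $p$ divides $\delta$.

\begin{example}\label{ex:four}
Let $p=2$, and take $\la=(a+4,c^r)$ and $\mu=(a,c^r,4)$ with $a\geq c\geq 4$ and $r\geq 4$. Then $s=2$, $\Delta=4$ and $\delta=a+r+1$. We have
\[\mc P_2=\frac{1+tu}{1-u}\left(1+(t+t^2)u^2+(t^2+2t^3+t^4+t^5+t^6)u^4+\cdots\right),\]
and therefore
\[
\sum_j\dim\Ext^j(\W_\mu,\W_\la)\,t^j=\begin{cases}1+2t+3t^2+3t^3+t^4+t^5+t^6&\text{if $a+r$ is odd},\\ t^2+2t^3+t^4+t^5+t^6&\text{if $a+r$ is even}.\end{cases}
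\]
\end{example}

When both strips are rows, $\la-\mu$ is a multiple of a root. For such pairs, Carter and Payne \cite{CP} constructed a non-zero homomorphism whenever $\delta$ is divisible by a power of $p$ larger than $\Delta$. Across a thick bridge much less is needed.

\begin{corollary}\label{cor:hom}
If $s$ is even in Theorem~\ref{thm:explicit}, then $\Hom(\W_\mu,\W_\la)$ is one-dimensional when $p\mid\delta$, and is zero otherwise.
\end{corollary}

\medskip
\noindent{\bf Stable cohomology.} For a weight $\nu$ whose entries sum to zero, let $H^j_{st}(\nu)$ be the stable cohomology of the line bundle $\mc O(\nu,0,\dots,0)$ on the flag variety \cite{RV1}. Proposition~\ref{prop:stable}, a direct extension of \cite[Theorem~1.1]{RV2}, gives the following.

\begin{corollary}\label{cor:stable}
If $\la=(\la_1,\dots,\la_m)$ and $\mu$ are as in Theorem~\ref{thm:explicit}, then the coefficient of $t^ju^\Delta$ described there is also the dimension of $H^{|\la|-j}_{st}(-\la_m,\dots,-\la_1,\mu'_1,\mu'_2,\dots)$.
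\end{corollary}

\begin{remark}
Our proofs combine three symmetries, and each has predecessors. Conjugation of partitions is due to Akin and Buchsbaum \cite{AB}. Periodicity statements like Lemma~\ref{lem:period} appear in \cite{MS,Fi}. The reflection in Lemma~\ref{lem:reflect} is an integral counterpart of the Ringel self-duality of category $\mc O$ \cite{So}, and a closely related isomorphism in rank one is the subject of \cite{FRRZY}. The new point is that reflection and conjugation do not commute, and that their composite passes a corner. The spaces $K(\Z,3)$ and $K(\Z,4)$ were known to govern extensions between symmetric, exterior and divided powers \cite{To2}.

We do not treat bridges that are not thick, so the computation of $\Ext^j(\W_\mu,\W_\la)$ for all pairs is not achieved here. The isomorphisms in Theorems~\ref{thm:invariance} and~\ref{thm:corners} are not claimed to be canonical.
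\end{remark}

\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} collects what we need about polynomial functors and parabolic Verma modules. Section~\ref{sec:invariance} establishes the reflection symmetry and proves Theorem~\ref{thm:invariance}. Theorem~\ref{thm:corners} is proved in Section~\ref{sec:corners}. Theorem~\ref{thm:explicit} and its corollaries are proved in Section~\ref{sec:explicit}.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:explicit} the base ring is $\Z$. A \defi{lattice} is a representation that is free of finite rank. We write $\DD(G)$ for the bounded derived category of finitely generated representations of a group scheme $G$. Its objects are represented by bounded complexes of lattices, and $^\vee$ denotes the dual.

\subsection{Polynomial functors}\label{subsec:functors}

Let $\DD_n$ be the bounded derived category of finitely generated strict polynomial functors of degree $n$. We write $D^n=\W_{(n)}$ for the divided power and $F^\#(V)=F(V^\vee)^\vee$ for the Kuhn dual, so that $\Sc_\nu^\#=\W_\nu$. We use the following standard facts.
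\begin{itemize}
\item Weyl functors have finite projective resolutions compatible with base change \cite{AB}. So $\RHom(\W_\mu,\W_\la)$ over any ring is the derived base change of the same complex over $\Z$.
\item The $\W_\nu$, and also the $\Sc_\nu$, form a full exceptional collection in $\DD_n$. Moreover $\RHom(\W_\gamma,\Sc_\nu)$ is $\Z$ if $\gamma=\nu$ and zero otherwise \cite[Chapter~8]{Kr2}.
\item Evaluation on $\Z^N$, with values in $\DD(\GL_N)$, is fully faithful on the triangulated subcategory generated by the $\W_\nu$ with at most $N$ rows (\cite{Do}, \cite[Proposition~1.1]{Ku}).
\item The functor $\Xi$, the derived internal tensor product with $\bigwedge^n$, is an autoequivalence of $\DD_n$, and $\Xi\W_\nu\cong\Sc_{\nu'}$ \cite{Kr}.
\end{itemize}
It follows that $TF=(\Xi F)^\#$ is an anti-equivalence with $T\W_\nu\cong\W_{\nu'}$. The analogous statements hold for polynomial functors of two variables, with the objects $\W_\alpha\boxtimes\W_\beta$ as Weyl functors, and with $\Xi$ and $T$ applied in both variables.

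\begin{lemma}\label{lem:rigid}
In one or two variables, let $\Phi$ be a triangulated autoequivalence with $\Phi F\cong F$ for every Weyl functor $F$. Then $\Phi\,\Xi^jF\cong\Xi^jF$ for every Weyl functor $F$ and all $j\geq 0$.
\end{lemma}

\begin{proof}
Every object $Y$ is an iterated extension of the objects $\RHom(\W_\gamma,Y)\oo\Sc_\gamma$. Since $\RHom(\W_\gamma,\Phi\Sc_\nu)\simeq\RHom(\W_\gamma,\Sc_\nu)$ for all $\gamma$, we get $\Phi\Sc_\nu\cong\Sc_\nu$. This is the case $j=1$. To pass from $j$ to $j+1$, apply it to $\Xi^{-j}\Phi\,\Xi^j$.
\end{proof}

For a word $x$, let $\ol x$ be the word obtained by interchanging $\hh$ and $\vv$. Let $\mc C_{m,n}\subset\DD(\GL_m)$ be the triangulated subcategory generated by the Weyl modules of all words with $m$ letters $\vv$ and $n$ letters $\hh$. Twisting by the inverse transpose and tensoring with $\det^n$ is an autoequivalence of $\mc C_{m,n}$ that reverses words. The functor $T$ reverses words and interchanges the two letters. Their composite is an anti-equivalence
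\begin{equation}\label{eq:bar}
\tau:\mc C_{m,n}\longrightarrow\mc C_{n,m},\qquad\tau\W_\la\cong\W_{\ol\la},\qquad\text{so that}\quad\RHom(\W_\mu,\W_\la)\simeq\RHom(\W_{\ol\la},\W_{\ol\mu}).
\end{equation}
A thick bridge for $(\la,\mu)$ turns into a thick bridge for $(\ol\mu,\ol\la)$ with the same $\Delta$ and $\ell_i$, and strips turn into strips. Placing a letter $\vv$ at the beginning of a word, or a letter $\hh$ at its end, does not change its Weyl functor. By \eqref{eq:bar}, appending $\vv$ to both $\la$ and $\mu$ therefore does not change the $\Ext$ groups.

\subsection{Congruences}

For complexes $C,C'$ of abelian groups, we write $C\equiv C'\pmod Q$ if $C\oo^{\mathbf L}\Z/Q$ and $C'\oo^{\mathbf L}\Z/Q$ have isomorphic cohomology groups.

\begin{lemma}\label{lem:congruence}
Suppose that $C,C'$ have finitely generated total cohomology. If $C\equiv C'\pmod Q$ for all $Q\geq 1$, then $C\simeq C'$.
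\end{lemma}

\begin{proof}
Write $H^j(C)=\Z^{r_j}\oplus T_j$ with $T_j$ finite. Choose an even $Q$ such that $Q/2$ kills the torsion in the cohomology of both complexes. The groups $H^j(C\oo^{\mathbf L}\Z/Q)\cong(\Z/Q)^{r_j}\oplus T_j\oplus T_{j+1}$ determine the $r_j$, and then the $T_j$ by descending induction. Over $\Z$, a complex is determined by its cohomology.
\end{proof}

\subsection{Parabolic Verma modules}\label{subsec:verma}

Let $V=\Z^N=V_1\oplus\cdots\oplus V_k$ be a decomposition into consecutive \defi{blocks} of coordinates. Let $G=\GL(V)$, and let $P=L\ltimes U$ be the block upper triangular subgroup, with $L=\prod_i\GL(V_i)$. For a $P$-lattice $A$, let $\mc L(A)$ be the equivariant bundle on $X=G/P$ whose fiber at the base point is $A$.

For an $L$-lattice $A$, the \defi{parabolic Verma module} $M(A)=\Dist(G)\oo_{\Dist(P)}A$ is a representation of $P$. It is the union of the submodules $M_r(A)$, where $M_r(A)$ is dual to the module of sections of $\mc L(A^\vee)$ over the $r$-th infinitesimal neighborhood $X_r$ of the base point. For $A,B\in\DD(L)$ we define
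\begin{equation}\label{eq:defE}
\mc E(B,A)=\RHom_P(B,M(A)),\qquad I(A)=\RG(X,\mc L(A^\vee))^\vee\in\DD(G).
\end{equation}
Tensoring both $A$ and $B$ with $\det V$ does not change $\mc E(B,A)$. Frobenius reciprocity gives $\RHom_G(I(B),-)=\RHom_P(B,-)$. If $\la$ is dominant and $\W^L_\la$ is the Weyl module of $L$ with highest weight $\la$, then Kempf vanishing shows that $I(\W^L_\la)$ is the Weyl module of $G$ with highest weight $\la$ \cite[II.4]{Ja}.

We always assume that the center of $L$ acts on each of $A,B$ by a single character. Write $\deg_i$ for the degree of a weight in $V_1\oplus\cdots\oplus V_i$, and set $\Delta_i=\deg_iA-\deg_iB$. We assume that $\Delta_i\geq 0$ and $\Delta_k=0$.

Let $Z^\bullet$ be the summand of the normalized Hochschild complex $C^\bullet(U,M(A))$ on which the center of $L$ acts as it does on $B$. It is a bounded complex of $L$-lattices, and
\begin{equation}\label{eq:hochschild}
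\mc E(B,A)=\RHom_L(B,Z^\bullet).
\end{equation}
In particular $\mc E(B,A)$ has finitely generated total cohomology.

Call a $P$-module $Y$ \defi{negligible} if each of its weights has $\deg_i<\deg_iB$ for some $i$. All weights of $\Z[U]$ have $\deg_i\leq 0$, so the central character of $B$ does not occur in $C^\bullet(U,Y)$, and $\RHom_P(B,Y)=0$. The quotient $M(A)/M_r(A)$ is negligible for $r\geq\sum_i\Delta_i$, and hence
\begin{equation}\label{eq:truncate}
\mc E(B,A)=\RHom_P(B,M_r(A))\qquad\text{for }r\geq\textstyle\sum_i\Delta_i.
\end{equation}

The $i$-th \defi{gap} of a weight is its last entry in the block $V_i$ minus its first entry in the block $V_{i+1}$.

\begin{lemma}\label{lem:compare}
Suppose that $A$ lies in the triangulated subcategory generated by modules $\W^L_\la$ that have the central character of $A$, and whose $i$-th gap is at least $\Delta_i$ for all $i<k$. Then
\[\mc E(B,A)\simeq\RHom_G(I(B),I(A)).\]
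In particular, $I$ is fully faithful on the subcategory generated by the $\W^L_\la$ with $\la$ dominant and of fixed central character.
\end{lemma}

\begin{proof}
Restriction of sections gives a natural map $M(A)\to I(A)$. We claim that it induces an isomorphism on $\RHom_P(B,-)$, and for this we may assume that $A=\W^L_\la$. The map is then surjective, because a Weyl module is generated by its highest weight vector $v$. Its kernel is torsion-free. Over $\mathbb Q$, the kernel is generated by the highest weight vectors $f_i^{g_i+1}v$, where $g_i$ is the $i$-th gap and $f_i$ is the corresponding negative simple root vector. Since $g_i\geq\Delta_i$, the kernel is negligible, which proves the claim. If all $\Delta_i=0$ then $Z^\bullet=A$, and the last assertion follows from \eqref{eq:hochschild}.
\end{proof}

\begin{lemma}\label{lem:period}
Let $\chi$ be a character of $L$, let $r\geq\sum_i\Delta_i$, and let $q$ be a multiple of $Q\cdot r!$. Then
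\[\mc E(B\oo\chi^q,A\oo\chi^q)\equiv\mc E(B,A)\pmod Q.\]
\end{lemma}

\begin{proof}
We work over an arbitrary $\Z/Q$-algebra. Two generating sections of $\mc L(\chi^{-1})$ on $X_r$ that agree at the base point differ by a factor $1+f$ with $f^{r+1}=0$. Since $Q$ divides $\binom qi$ for $1\leq i\leq r$, their $q$-th powers are equal. This $q$-th power therefore spans a $P$-stable line, and it identifies $\mc L(\chi^{-q})|_{X_r}$ with $\chi^{-q}\oo\mc O_{X_r}$ equivariantly. Hence $M_r(A\oo\chi^q)\cong M_r(A)\oo\chi^q$ modulo $Q$, naturally in $A$. We conclude by \eqref{eq:truncate}.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $k=2$, $A=A_1\oo F(V_2)$ and $B=B_1\oo F'(V_2)$, where $A_1,B_1\in\DD(\GL(V_1))$ and $F,F'$ are complexes of polynomial functors. Then $\mc E(B,A)$ is independent of the rank of $V_2$, provided that this rank is at least the degree of $F'$.
\end{lemma}

\begin{proof}
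As $L$-modules, $\Z[U]=\Sym(V_1^\vee\oo V_2)$ and $M(A)=D(V_1^\vee\oo V_2)\oo A$. So $Z^\bullet$ consists of polynomial representations of $\GL(V_2)$ of the same degree as $F'$. Let $V_2'\subset V_2$ be a coordinate summand. Retaining only the weights supported on $V_1\oplus V_2'$ turns $B$ and $Z^\bullet$ into the corresponding complexes for $V_2'$. In the stated range this truncation is an equivalence between the categories of polynomial representations of $\GL(V_2)$ and $\GL(V_2')$ of the given degree. It commutes with the action of $\GL(V_1)$, so it preserves \eqref{eq:hochschild}.
\end{proof}

Replacing $V$ by $V^\vee$ and twisting by a power of $\det V$, we see in the same way that $\mc E([F_1',F_2']_d,[F_1,F_2]_d)$ is independent of the rank of $V_1$, once that rank is at least the degree of $F_1'$.

\section{Reflection and invariance of $\Ext$ groups}\label{sec:invariance}

In this section we prove Theorem~\ref{thm:invariance}. Its source is a symmetry of $\mc E(B,A)$ that exchanges the two arguments.

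\subsection{The reflection symmetry}

Let $\omega=\det\operatorname{Lie}(U)$, so that $\mc L(\omega)$ is the canonical bundle of $X$. For $A\in\DD(L)$, set $A^\dagger=A^\vee\oo\omega^{-1}$.

\begin{lemma}\label{lem:reflect}
We have $\mc E(B,A)\simeq\mc E(A^\dagger,B^\dagger)$.
\end{lemma}

\begin{proof}
Let $c$ be the relative dimension of $X$, and let $\mc I$ be the ideal of the diagonal in $X\times X$. For lattices $A,B$, consider the $G$-equivariant sheaf
\[\mc F=\mc Ext^c\left(\mc O_{X\times X}/\mc I^{r+1},\ \mc L(B^\vee)\boxtimes\mc L(A\oo\omega)\right).\]
The diagonal is regularly embedded, so the other $\mc Ext$ sheaves vanish. Thus $\mc F$ is exact in $A$ and $B$, and the construction extends to complexes. Relative duality for the first projection gives
\[\mathrm{pr}_{1*}\mc F\cong\mc Hom\left(\mathrm{pr}_{1*}\left(\mc O/\mc I^{r+1}\oo\mathrm{pr}_2^*\mc L(A^\vee)\right),\ \mc L(B^\vee)\right)=\mc L\left(B^\vee\oo M_r(A)\right),\]
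with no higher direct images. For large $r$, Frobenius reciprocity and \eqref{eq:truncate} now show that $\RG(G,\RG(X\times X,\mc F))=\mc E(B,A)$. Since $A\oo\omega=(A^\dagger)^\vee$ and $B^\vee=B^\dagger\oo\omega$, the second projection identifies the same complex with $\mc E(A^\dagger,B^\dagger)$.
\end{proof}

The pair $(A^\dagger,B^\dagger)$ has the same numbers $\Delta_i$ as $(B,A)$. To describe $\dagger$ on weights, call $\la_i+N-i$ the \defi{position} of row $i$ of $\la\in\Z^N$. If $\la$ is given by a word, this is the number of letters preceding the corresponding $\vv$. On a block with rows $i_0,\dots,i_1$, all entries of $\omega$ equal $N-i_1-i_0+1$. It follows that
\begin{equation}\label{eq:positions}
\text{$\dagger$ acts on highest weights by reflecting the positions in each block: }\pi\longmapsto N-1-\pi.
\end{equation}

\subsection{The proof of Theorem~\ref{thm:invariance}}

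\begin{lemma}\label{lem:stretch}
For a thick bridge, increasing one $\ell_i$ by a multiple of $Q\cdot\Delta!$ does not change $\RHom(\W_\mu,\W_\la)$ modulo $Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:bar} we may assume that $z_i=\hh$. Let $V_1$ and $V_2$ consist of the rows whose letters lie to the right and to the left of $z_i^{\ell_i}$, respectively. Then $\Delta_1=\Delta$, and thickness says that the gap of $\la$ is at least $\Delta$. Increasing $\ell_i$ by $q$ twists $\W^L_\la$ and $\W^L_\mu$ by $(\det V_1)^q$. We conclude by Lemmas~\ref{lem:compare} and~\ref{lem:period}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
It is enough to work over $\Z$. Thickness amounts to a lower bound on each $\ell_i$. So two thick bridges of the same length are connected through thick bridges by moves that change two consecutive exponents and keep their sum. For each such move we can absorb the other factors of $w$ into the words at the ends. This reduces us to $s=1$, and by \eqref{eq:bar} to $w=\vv^b\hh^a$.

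By Lemma~\ref{lem:congruence}, it suffices to compare two such bridges modulo a given $Q$. By Lemma~\ref{lem:stretch}, we may then increase both values of $b$ by the same amount, and assume that they are as large as we like.

Let $V_1$, of rank $m$, consist of the rows of $y_\bullet$, where $\bullet$ stands for $\la$ or $\mu$. Let $V_2$, of rank $r$, consist of the rows of $x_\bullet\vv^b$. Put $n=h(x_\la)$, and let $\gamma_\bullet$ be the partition defined by the reverse of $x_\bullet$. Then
\[\W^L_\bullet=\W_{y_\bullet}(V_1)\oo(\det V_1)^{n+a}\oo\W_{\gamma_\bullet}(V_2^\vee)\oo(\det V_2)^n.\]
Lemmas~\ref{lem:compare} and~\ref{lem:reflect} give $\RHom(\W_\mu,\W_\la)\simeq\mc E((\W^L_\la)^\dagger,(\W^L_\mu)^\dagger)$. Since $\omega=(\det V_1)^r\oo(\det V_2)^{-m}$, we have
\[(\W^L_\bullet)^\dagger\oo(\det V)^{n-m}=\W_{y_\bullet}(V_1)^\vee\oo(\det V_1)^{-a-r-m}\oo\Sc_{\gamma_\bullet}(V_2).\]
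The integer $r-b$ is fixed, so the factor involving $V_1$ depends only on $a+b$. The remaining factor is a fixed polynomial functor of $V_2$. As $r$ is large, Lemma~\ref{lem:rank} completes the proof.
\end{proof}

\section{Passing a corner}\label{sec:corners}

This section contains the proof of Theorem~\ref{thm:corners}.

\medskip
\noindent{\bf The proof strategy.} We regard the shape at an end of the bridge as a polynomial functor attached to a corner of the rim. The reflection $\dagger$ moves this functor to the other end of the adjacent vertical side, and applies Kuhn duality to it. The anti-equivalence $\tau$ interchanges horizontal and vertical sides, and applies $T$. Their composite therefore advances the functor by one corner and replaces $F$ by $(TF)^\#=\Xi F$. Reflection destroys dominance, and we restore it each time by periodicity. For this reason the argument is carried out modulo an arbitrary integer $Q$.

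\subsection{Functors attached to corners}

Fix an integer $e\geq 1$. A \defi{marked corner} of a word $\sigma$ is a chosen subword $\vv^e\hh^e$ (an \defi{inner} corner) or $\hh^e\vv^e$ (an \defi{outer} corner). Let $\nu$ be a partition of size $n\leq e$, written as a word with $e$ letters of each kind. To \defi{insert} $\nu$, we replace the chosen subword by this word if the corner is inner, and by its reverse if the corner is outer.

Split the rows of $\sigma$ into blocks so that the $e$ rows at the marked corner lie in a block $V_i$ of rows of equal length. Define
\[\iota_\sigma:\DD_n\longrightarrow\DD(G),\qquad\iota_\sigma F=\begin{cases}I\left(\W^L_\sigma\oo F(V_i)\right)&\text{for an inner corner},\\ I\left(\W^L_\sigma\oo F(V_i^\vee)\right)&\text{for an outer corner}.\end{cases}\]
Then $\iota_\sigma\W_\nu$ is the Weyl module of the word obtained by inserting $\nu$. The functor $\iota_\sigma$ is fully faithful, by Lemma~\ref{lem:compare} and because Weyl modules are exceptional. For two disjoint marked corners lying in different blocks, we define $\iota_\sigma$ on functors of two variables in the same way. A marked corner of $\sigma$ gives a marked corner of $\ol\sigma$ of the opposite kind.

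\begin{lemma}\label{lem:tau}
For any choices of blocks defining $\iota_\sigma$ and $\iota_{\ol\sigma}$, any Weyl functor $F$, and any $j\geq 0$, we have
\[\tau\,\iota_\sigma\,\Xi^jF\cong\iota_{\ol\sigma}\left((\Xi^{j+1}F)^\#\right).\]
\end{lemma}

\begin{proof}
Inserting $\nu$ in $\sigma$ and then interchanging the letters has the same effect as inserting $\nu'$ in $\ol\sigma$. So the fully faithful contravariant functors $\tau\iota_\sigma$ and $\iota_{\ol\sigma}T$ take isomorphic values on Weyl functors. They thus have the same essential image, and they differ by an autoequivalence to which Lemma~\ref{lem:rigid} applies.
\end{proof}

\subsection{The inductive step}

We treat the two parts of Theorem~\ref{thm:corners} together, as cases (1) and (2). Set $F_\bullet=\W_{\alpha_\bullet}\boxtimes\W_{\beta_\bullet}$ in case (1) and $F_\bullet=\W_{\beta_\bullet}$ in case (2). Take $e$ at least as large as the sizes of these partitions, and call an exponent \defi{long} if it is at least $2e+\Delta$.

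A \defi{configuration} consists of a word $w=z_0^{\ell_0}\cdots z_s^{\ell_s}$ with alternating letters, $s\geq 0$ and $z_0=\hh$, together with marked words $\sigma_\la,\sigma_\mu$ of the following form.
\begin{enumerate}
\item Here $s$ is even and $\sigma_\la=\sigma_\mu=\vv^a\,w\,\vv^b$, where $a$, $b$ and all $\ell_i$ are long. We mark the inner corner at the left end of $w$, which carries $\beta_\bullet$, and the outer corner at its right end, which carries $\alpha_\bullet$.
\item Here $\sigma_\bullet=\vv^a\,w\,y_\bullet\,\vv^b$ with $y_\bullet$ as in \eqref{eq:top}, and $b=0$ if $s$ is even. The exponents $a$, $\ell_0$, and $\ell_i$ for $i<s$, are long. We mark the inner corner at the left end of $w$.
\end{enumerate}
To a configuration we attach the complexes
\[C_j=\RHom_G\left(\iota_{\sigma_\mu}\Xi^jF_\mu,\ \iota_{\sigma_\la}\Xi^jF_\la\right),\qquad j\geq 0.\]
By Lemma~\ref{lem:rigid} they do not depend on the choice of blocks.

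\begin{proposition}\label{prop:step}
Consider a configuration with $s\geq 1$, and let $q$ be a positive multiple of $Q\cdot(s\Delta)!$. There is a configuration, whose data we denote by tildes, such that $C_j\equiv\widetilde C_{j+1}\pmod Q$ for all $j\geq 0$, and
\[
\begin{aligned}
\tilde s&=s-2,&\ell(\tilde w)&\equiv-\ell(w)\pmod q&&\text{in case (1)},\\
\tilde s&=s-1,&\ell(\tilde w)&\equiv-\ell(w)-\Delta-1\pmod q&&\text{in case (2)}.
\end{aligned}
\]
\end{proposition}

\begin{proof}
Write $H_\bullet=\Xi^{j+1}F_\bullet$. By Lemma~\ref{lem:tau},
\[C_j\simeq\RHom\left(\iota_{\ol\sigma_\la}H_\la^\#,\ \iota_{\ol\sigma_\mu}H_\mu^\#\right).\]
Both words $\ol\sigma_\bullet$ begin with $\hh^a\vv^{\ell_0}\hh^{\ell_1}\vv^{\ell_2}\cdots$. We use the factors $\vv^{\ell_0},\vv^{\ell_2},\dots$ as blocks, with the following provision for the top rows in case (2).
\begin{itemize}
\item If $s$ is odd, then $\ol\sigma_\mu$ ends with $\hh^{\ell_s}\hh^\Delta\vv\hh^b$ and $\ol\sigma_\la$ ends with $\hh^{\ell_s}\vv\hh^\Delta\hh^b$. The last $\vv$ is a block by itself.
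\item If $s$ is even, then $\ol\sigma_\mu$ ends with $\vv^{\ell_s}\hh\vv^\Delta$ and $\ol\sigma_\la$ ends with $\vv^{\ell_s}\vv^\Delta\hh$. These $\ell_s+\Delta$ rows form the top block $V_1$. Up to a common power of $\det V_1$, its two Weyl modules are $\bigwedge^\Delta V_1$ and $\Z$.
\end{itemize}
There are at most $s+1$ blocks. Between any two consecutive blocks we have $\Delta_i=\Delta$. The gaps of $\ol\sigma_\mu$ are at least $\Delta$, also after inserting partitions of size at most $e$. Let $A_\bullet\in\DD(L)$ be the complex to which $I$ is applied in the definition of $\iota_{\ol\sigma_\bullet}H_\bullet^\#$. Lemmas~\ref{lem:compare} and~\ref{lem:reflect} give
\begin{equation}\label{eq:step}
C_j\simeq\mc E(A_\la,A_\mu)\simeq\mc E(A_\mu^\dagger,A_\la^\dagger).
\end{equation}

We now describe $A_\bullet^\dagger$. In $A_\bullet$ the functor $H_\bullet^\#$ is evaluated on the dual of the bottom block and, in case (1), on the top block. So in $A_\bullet^\dagger$ the functor $H_\bullet$ is evaluated on the bottom block and, in case (1), on the dual of the top block. The other factor of $A_\bullet$ is $\W^L_{\ol\sigma_\bullet}$, which is a character or a twist of an exterior power. Its image under $\dagger$ is therefore again a Weyl module of $L$, with positions given by \eqref{eq:positions}.

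Next we twist both $A_\bullet^\dagger$ by $\bigotimes_i(\det V_i)^{qn_i}$, where $n_1\gg n_2\gg\cdots$. This translates the positions in each block by a multiple of $q$, and it makes all the gaps large. By Lemma~\ref{lem:period}, it does not change \eqref{eq:step} modulo $Q$. After a further twist by a power of $\det V$, the rows of the bottom block have length zero. We obtain two words $\tilde\sigma_\bullet$ that begin with $\vv^{\ell_0}\hh^{*}\vv^{\ell_2}\hh^{*}\cdots$, where each $*$ is a long exponent. They end as follows.
\begin{itemize}
\item In case (1) both end with $\hh^*\vv^{\ell_s}$.
\item In case (2) with $s$ odd, $\tilde\sigma_\la$ ends with $\hh^*\hh^\Delta\vv$ and $\tilde\sigma_\mu$ ends with $\hh^*\vv\hh^\Delta$.
\item In case (2) with $s$ even, $\tilde\sigma_\la$ ends with $\hh^*\hh\vv^\Delta\vv^{\ell_s}$ and $\tilde\sigma_\mu$ ends with $\hh^*\vv^\Delta\hh\vv^{\ell_s}$. Here we let the last factor of $\tilde w$ be $\vv^0$, and put $\tilde b=\ell_s$.
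\end{itemize}
In each case this is a configuration with $\tilde a=\ell_0$ and with the stated value of $\tilde s$. Applying $I$ to the twist of $A_\bullet^\dagger$ gives $\iota_{\tilde\sigma_\bullet}H_\bullet$. Since the gaps are large, Lemma~\ref{lem:compare} yields $C_j\equiv\widetilde C_{j+1}\pmod Q$.

It remains to find $\ell(\tilde w)$. Let the letter in position $\pi$ occupy the interval $[\pi,\pi+1]$. Modulo $q$, all blocks have undergone one and the same reflection of the line. It takes the left end of $\ol w$, which is the left end of the bottom block, to the left end of $\tilde w$. We measure from these two points. In case (1) the reflection takes the right end of $\ol w$ to the right end of $\tilde w$, so $\ell(\tilde w)\equiv-\ell(w)$. In case (2) it takes the interval $[\ell(w),\ell(w)+\Delta+1]$ occupied by $\ol y_\bullet$ to the interval $[\ell(\tilde w),\ell(\tilde w)+\Delta+1]$ occupied by $\tilde y_\bullet$. Hence $\ell(\tilde w)\equiv-\ell(w)-\Delta-1$.
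\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corners}]
Fix $Q$ and let $q=Q\cdot(s\Delta)!$. Using Lemma~\ref{lem:stretch}, we make all $\ell_i$ long without changing them modulo $q$. We then place a long power of $\vv$ at the beginning of $\la$ and $\mu$, and in case (1) also at their end. The resulting words arise from a configuration by inserting $\beta_\bullet$, and in case (1) also $\alpha_\bullet$. So $\RHom(\W_\mu,\W_\la)\equiv C_0\pmod Q$. The word $w$ of this configuration absorbs the letters $\hh$ of $x_\bullet$, and in case (1) those of $y_\bullet$. Modulo $q$, its length is therefore $\ell+h(y_\la)$ in case (1) and $\ell$ in case (2).

We apply Proposition~\ref{prop:step} $k$ times in case (1), and $s$ times in case (2). We arrive at a configuration with $w=\hh^n$, where
\[
n\equiv d\pmod q\quad\text{in case (1)},\qquad n+\Delta\equiv d\pmod q\quad\text{in case (2)}.
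\]
This configuration has two blocks. By Lemma~\ref{lem:compare}, its complex $C_k$, respectively $C_s$, is the right side of the asserted formula with $n$, respectively $n+\Delta$, in place of $d$. The ranks of the blocks do not matter, by Lemma~\ref{lem:rank} and the comment after it. Lemma~\ref{lem:period} lets us return to $d$. So the two sides are congruent modulo every $Q$, and Lemma~\ref{lem:congruence} applies.
\end{proof}

\section{Explicit formulas for $\Ext$ groups}\label{sec:explicit}

From now on the base is a field $\kk$ of characteristic $p>0$. We use Theorem~\ref{thm:corners} to express the groups in Theorem~\ref{thm:explicit} as the cohomology of a twisted product of two Eilenberg--MacLane complexes, and then determine the differentials.

\subsection{Derived functors and Cartan's theorem}

Let $K_n$ be the simplicial vector space that corresponds under the Dold--Kan correspondence to $\kk$ placed in degree $n$, and let $E_n$ be its cosimplicial dual. For a bounded complex $F$ of polynomial functors of degree $m$, Touz\'e's theorem \cite{To1} gives
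\begin{equation}\label{eq:touze}
(\Xi^{-n}F)(V)\simeq F(V\oo K_n)[-nm],\qquad\text{so}\qquad\Ext^j(\Xi^nD^m,F)=H_{nm-j}(F(K_n)).
\end{equation}

We refer to polynomial degree as \defi{weight}. The algebra $\mc H_n=H^*(D(E_n))$, for $n\geq 1$, is the cohomology of $K(\Z,n)$ graded by weight \cite{DP}. We use Cartan's description of it \cite{Ca}; see \cite{To2} for the version with weights over any field.
\begin{enumerate}
\item[(C1)] $\mc H_n$ is a free graded-commutative algebra. It has one generator $\iota_n$ of degree $n$ and weight $1$, and the other generators have weights $p^r$ with $r\geq 1$. For $p=2$, ``free'' means polynomial if $n\geq 2$ and exterior if $n=1$. The part of $\mc H_n$ of weight $m$ and degree $nm-j$ has dimension equal to the coefficient of $t^ju^m$ in $\mc K_n$, and it vanishes for $j<0$.
\item[(C2)] The generators can be chosen in the image of the suspension $\mc H_{n+1}\to\mc H_n$, and this image also contains $\iota_n^p$.
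\item[(C3)] The algebra $H^*(\Sym(E_n))$ is $\mc H_{n+2}$ with all degrees lowered by twice the weight.
\end{enumerate}
From the recursion defining \eqref{eq:K}, the weight $p$ part of $\mc H_n$ has dimension $n-1$.

We write $\mathrm B(-,-,-)$ for the normalized two-sided bar complex. There is an exact sequence $0\to E_{n+1}\to E'\to E_n\to 0$ with $E'$ contractible, and $D(E')$ is degreewise free over $D(E_{n+1})$. We therefore have quasi-isomorphisms of algebras
\begin{equation}\label{eq:loop}
\mathrm B(\kk,D(E_{n+1}),\kk)\longleftarrow\mathrm B(D(E'),D(E_{n+1}),\kk)\longrightarrow D(E_n).
\end{equation}
Under them, the suspension of a cocycle $g$ corresponds up to sign to the bar element $[g]$.

\subsection{The proof of Theorem~\ref{thm:explicit}}

By \eqref{eq:bar} we may assume that $z_0=\hh$. We apply Theorem~\ref{thm:corners}(2) with $\beta_\la=(0)$, $\beta_\mu=(\Delta)$ and $\ell=\delta-1$. Thus
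\begin{equation}\label{eq:d}
d=\delta+\Delta-1\quad\text{for $s$ even},\qquad d=-\delta\quad\text{for $s$ odd}.
\end{equation}
By \eqref{eq:hochschild} we have $\Ext^j(\W_\mu,\W_\la)=\Ext^j(\Xi^sD^\Delta,Z^\bullet)$. Here $Z^\bullet$ is the weight $\Delta$ part of the Hochschild complex of $M((\det V_1)^d)$, viewed as a complex of polynomial functors of $V_2$.

To make $Z^\bullet$ explicit, put $E=V_2^\vee$, so that $\Dist(U)=D(E)$. Let $\phi$ denote the composite $D^iE\to E^{\oo i}\to\Sym^iE$. We write $\Sym(E)_d$ for the space $\Sym(E)$ with the $D(E)$-module structure
\begin{equation}\label{eq:action}
f\cdot g=\binom{d-m}{i}\,f\,\phi(g)\qquad\text{for }f\in\Sym^mE,\ g\in D^iE.
\end{equation}
In weights at most $\Delta$, this is the dual of $M((\det V_1)^d)$. Indeed, if $d\geq\Delta$ then the proof of Lemma~\ref{lem:compare} identifies the Verma module in these weights with $D^d(V_1\oplus V_2)$, and \eqref{eq:action} is the binomial formula on its dual. The general case follows because, in these weights, both modules are periodic in $d$ (see the proof of Lemma~\ref{lem:period}).

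We now take $E=E_s$, and let $\mc B_d$ be the total complex of $\mathrm B(\Sym(E)_d,D(E),\kk)$. By \eqref{eq:touze},
\begin{equation}\label{eq:extB}
\Ext^j(\W_\mu,\W_\la)^\vee\text{ is the weight $\Delta$ part of }H^{s\Delta-j}(\mc B_d).
\end{equation}
Accordingly, we count a class of weight $m$ and degree $sm-j$ by the monomial $t^ju^m$.

We filter $\mc B_d$ by the total weight of the bar factors, and let $\mc B_d^{<p}$ be the subcomplex where this weight is less than $p$. By \eqref{eq:loop}, the spectral sequence of the filtration begins with
\[J\oo\mc H_{s-1},\qquad\text{where }J=H^*(\Sym(E_s)).\]
By (C1) and (C3), this page has generating series $\mc P_s$. We write $\iota\in J$ and $\theta\in\mc H_{s-1}$ for the generators of weight one. They are counted by $u$ and $tu$, respectively. A superscript $[p]$ will denote the subalgebra of elements whose weight is divisible by $p$.

\begin{lemma}\label{lem:LH}
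We have $H^*(\mc B_d)\cong\mc H_{s-1}^{[p]}\oo H^*(\mc B_d^{<p})$ in weights at most $\Delta$.
\end{lemma}

\begin{proof}
Subtracting a large power of $p$ from $d$ changes nothing in these weights, so we may assume that $d=-a-1$ with $a\geq 0$. Let $\Gamma$ be the divided power algebra on a variable $\xi$. Sending $g\in D^iE$ to $(-1)^i\xi^{(i)}\phi(g)$ defines a homomorphism of commutative algebras $D(E)\to\Gamma\oo\Sym(E)$. The shuffle and Alexander--Whitney products make the total complex of $\mathrm B(\Gamma\oo\Sym(E),D(E),\kk)$ into a filtered differential graded algebra. Since
\[(-1)^i\binom{a+m+i}{i}=\binom{-a-1-m}{i},\]
the submodule $\bigoplus_m\xi^{(a+m)}\Sym^mE$ is isomorphic to $\Sym(E)_{-a-1}$. Thus $\mc B_{-1}$ is a subalgebra, and $\mc B_d$ is a filtered module over it.

By (C1) and (C2), the algebra $\mc H_{s-1}^{[p]}$ is generated by suspensions $[g]$ of cocycles $g\in D^i(E_s)$ with $i\geq p$. By (C1), the degree of such a $g$ is at most $(s-1)i+1$, which is less than $si$. The map $\phi$ factors through $E_s^{\oo i}$, whose cohomology is concentrated in degree $si$. So $\phi(g)$ is the coboundary of some $c\in\Sym^i(E_s)$, and for a suitable sign $[g]\pm\xi^{(i)}c$ is a cocycle in $\mc B_{-1}$ with leading term $[g]$.

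Taking products, we lift a basis of $\mc H_{s-1}^{[p]}$ to cocycles. Multiplication by these lifts is a filtered chain map $\mc H_{s-1}^{[p]}\oo\mc B_d^{<p}\to\mc B_d$. By (C1), $\mc H_{s-1}$ is the tensor product of $\mc H_{s-1}^{[p]}$ with its part of weight less than $p$. So the map is an isomorphism on the first page. The filtration is finite in each weight, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By \eqref{eq:extB} and Lemma~\ref{lem:LH}, we need the cohomology of $\mc B_d^{<p}$ in weights congruent to $\Delta$ modulo $p$. The first page of its spectral sequence is spanned by the elements $f\theta^r$ with $f\in J$ and $r<p$. For $f$ of weight $m$, formula \eqref{eq:action} gives
\begin{equation}\label{eq:d1}
\partial_1(f\theta^r)=\pm\,r\,(d-m)\,f\iota\,\theta^{r-1}.
\end{equation}

\smallskip
\noindent\emph{Case 1: $s$ is even or $p=2$.} Only $r=0,1$ occur, so $\partial_1$ is the only differential. Moreover $\iota$ is a polynomial generator of $J$. In the relevant weights, $\partial_1:J\theta\to J$ is multiplication by $\pm(d-\Delta+1)\iota$.

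If $p\mid d-\Delta+1$ then $\partial_1=0$, and the series is $\mc P_s$. Otherwise the cohomology of $\mc B_d$ in these weights is that of $\mc H_{s-1}^{[p]}\oo J/(\iota)$, which lives in weights divisible by $p$. The part of $J\oo\mc H_{s-1}$ in weights divisible by $p$ is
\[\mc H_{s-1}^{[p]}\oo J/(\iota)\oo\kk[\iota^p]\oo\langle 1,\iota^{p-1}\theta\rangle.\]
So we get $0$ when $p\nmid\Delta$, and $\mc P_s\cdot(1-u^p)/(1+tu^p)$ when $p\mid\Delta$. By \eqref{eq:d}, the integer $d-\Delta+1$ equals $\delta$ for $s$ even, and has the parity of $\delta+\Delta+1$ for $s$ odd. In both situations the result agrees with the table.

\smallskip
\noindent\emph{Case 2: $s$ and $p$ are odd.} Now $J=J^{[p]}\oo\langle 1,\iota\rangle$, the class $\theta$ is a polynomial generator, and $d=-\delta$.

Suppose first that $\Delta\equiv r\pmod p$ with $0<r<p$. The relevant part of the first page is $J^{[p]}\theta^r\oplus J^{[p]}\iota\theta^{r-1}$. By \eqref{eq:d1}, the differential between the two summands is bijective if $p\nmid d$ and zero if $p\mid d$. There is no room for other differentials. This gives the first row of the table.

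Suppose next that $p\mid\Delta$. The relevant part is $J^{[p]}\iota\theta^{p-1}\oplus J^{[p]}$, and only $\partial_{p-1}$ can be non-zero. For $i<p$, the coefficient in \eqref{eq:action} depends only on $m$ modulo $p$. So $\mc B_d^{<p}$ is a filtered module over $\Sym(E)^{[p]}$, and $\partial_{p-1}$ is $J^{[p]}$-linear. It is therefore determined by
\[\eta=\partial_{p-1}(\iota\theta^{p-1})\in J^{[p]}.\]
The class $\iota\theta^{p-1}$ is counted by $t^{p-1}u^p$. Hence $\eta$ has even degree and is counted by $t^{p-2}u^p$. If $\eta\neq 0$ then, having weight $p$, it is a polynomial generator of $J^{[p]}$. So the series is $\mc P_s$ if $\eta=0$, and $\mc P_s\cdot(1-t^{p-2}u^p)/(1+t^{p-1}u^p)$ if $\eta\neq 0$. It remains to show that $\eta\neq 0$ exactly when $p\mid d$.

The algebras $D(E)$ and $\Sym(E)$ agree in weights less than $p$. Antisymmetrization therefore gives a filtered quasi-isomorphism to the weight $p$ part of $\mc B_d^{<p}$ from the complex
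\begin{equation}\label{eq:koszul}
\textstyle\bigwedge^{p-1}E\oo\Sym^1E\longrightarrow\bigwedge^{p-2}E\oo\Sym^2E\longrightarrow\cdots\longrightarrow\Sym^pE,
\end{equation}
whose maps are the Koszul differentials multiplied by $d-1,d-2,\dots,d-p+1$.

If $p\nmid d$, one of these scalars is zero. Then \eqref{eq:koszul} is a direct sum of two complexes, with its first and last terms in different summands, and so $\eta=0$. If $p\mid d$, all the scalars are non-zero, and \eqref{eq:koszul} is quasi-isomorphic to a shift of $\bigwedge^pE$. We have $\Xi^{-1}\bigwedge^p=D^p$. By \eqref{eq:touze} and (C3), the cohomology of $\bigwedge^p(E_s)$ therefore has the dimension of the weight $p$ part of $\mc H_{s+1}$, which is $s$. On the other hand, the first page has dimension $(s+1)+1$ in weight $p$. Hence $\eta\neq 0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
For $(i,m)$ in $\mathsf E_n$ or $\mathsf P_n$, put $j=nm-i\geq 0$. The recursion replaces $j$ by $p^r(j+m)-1$ with $r\geq 0$, or by $p^r(j+m)-2$ with $r\geq 1$. A pair with $j=0$ and weight greater than one can thus arise only when $p=2$, and only from $(n,1)\in\mathsf P_n$. In that case $n$ is even and the new pair lies in $\mathsf P_{n+1}$. So $\mc K_n(0,u)=1/(1-u)$ for $n$ even, and $\mc P_s(0,u)=1/(1-u)$ for $s$ even. The claim follows by setting $t=0$ in the table, since $(1-u^p)/(1-u)$ has no term $u^\Delta$ with $p\mid\Delta$.
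\end{proof}

\subsection{Stable cohomology}

Corollary~\ref{cor:stable} follows from Theorem~\ref{thm:explicit} and the next statement, whose case $\la=(n)$ is contained in \cite[Theorem~1.1]{RV2}.

\begin{proposition}\label{prop:stable}
If $\la=(\la_1,\dots,\la_m)$ and $\mu$ are partitions of $n$, then
\[H^{n-j}_{st}(-\la_m,\dots,-\la_1,\mu'_1,\mu'_2,\dots)\cong\Ext^j(\W_\mu,\W_\la)^\vee.\]
\end{proposition}

\begin{proof}
Let $V_1$ have dimension $m$ and let $V_2$ have large dimension. The group $G=\GL(V_1\oplus V_2)$ acts trivially on stable cohomology \cite{RV1}, and $H^{>0}(G,\kk)=0$. So stable cohomology agrees with the $G$-equivariant cohomology of the line bundle. By Kempf vanishing, the latter is the cohomology of the block lower triangular subgroup with coefficients in $\Sc_\la(V_1^\vee)\oo\Sc_{\mu'}(V_2)$.

The Hochschild complex of the unipotent radical is $\Sym(V_1\oo E_1\oo V_2^\vee)$. By the Yoneda lemma, taking $\GL(V_2)$-cohomology leaves $\Sc_\la(V_1^\vee)\oo\Sc_{\mu'}(V_1\oo E_1)$. Using \eqref{eq:touze} and the identity $(\Xi^{-1}F)^\#\cong\Xi(F^\#)$ from \cite{Kr}, we get
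\[\Sc_{\mu'}(-\oo E_1)\simeq(\Xi^{-1}\W_{\mu'})^\#[-n]\simeq\Xi^2\W_\mu[-n].\]
Since $\W_\la$ is resolved by tensor products of at most $m$ divided powers \cite{AB}, taking $\GL(V_1)$-cohomology yields $\RHom(\W_\la,\Xi^2\W_\mu)[-n]$. Finally, $\Xi^2$ is the Serre functor \cite{Kr}, so this complex is $\RHom(\W_\mu,\W_\la)^\vee[-n]$.
\end{proof}

\end{document}
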